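# Quantitative Types for the Functional Machine Calculus: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Functional Machine Calculus (FMC) is a λ-calculus with sequential composition and several argument stacks, which serve to encode computational effects. Heijltjes (2025) gave it two systems of non-idempotent intersection types. Weak typeability is equivalent to spine normalization and to machine termination, and strong typeability is equivalent to strong normalization and to perpetual evaluation.

This paper gives a shorter, self-contained proof of both equivalences, including the exact count of evaluation steps and a bound on reduction length. The two systems share one substitution lemma and one analysis of reduction. Typing and evaluation are matched by a single induction. A single term that discards stack entries supplies all the input on which an open term is run.

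## 1 Introduction

The Functional Machine Calculus [2, 8] reads a λ-term as a program for a Krivine-style machine [12], in which application is a push and abstraction a pop. By adding further stacks and sequential composition, it encodes store, input/output, probabilistic choice, and call-by-value evaluation. This paper concerns the theorems of Heijltjes [9] that characterize its terminating programs by types.

Such characterizations originate with intersection types [6]. In the non-idempotent variant [7], the size of a derivation measures machine execution, as de Carvalho showed [5]. It also decreases under reduction, which gives elementary normalization proofs [3, 4]. For the FMC, simple types are known to imply termination [2, 8, 10]. The exact characterizations are due to [9], whose proof is the only earlier one we know.

We reprove both of its main theorems, as Theorems 16 and 18, without assuming any of its lemmas or confluence. The method of decreasing derivations is retained. The argument becomes shorter in three places.

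**Running an open term.** To show that a spine-normalizing term can be run, [9] constructs a recursive hierarchy of terms and memories for normal forms. It then proves in ten cases that evaluation is invariant under spine reduction. We replace the hierarchy by one non-recursive term, an *eraser*, and carry termination back along the reduction by typing. Neither the invariance lemma nor a separate typing of spine normal forms is needed.

**Counting evaluation steps.** The proof in [9] passes from big-step evaluation to a small-step machine with typed continuation stacks, and back. We observe that typing and big-step evaluation obey the same recursion. One induction gives both directions with exact counts.

**Treating two systems.** In [9], substitution and subject reduction are established first for the weak system and again for the strong one. We present both systems by the same syntax-directed rules, so that this work is done once. The strong theorem then needs only two short inductions, with no typing rules for memories.

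The ingredients have precedents. The eraser adapts the classical proof that head normal forms are solvable, which replaces the head variable by a term that discards its arguments [1, 14]. That running a normal form suffices to type it is remarked in [9]. Absorbing weakening into the abstraction rule, and letting contexts shrink under reduction, follows Bernadet and Graham-Lengrand [3]. The cycle of implications in Theorem 18 is that of [9], and its induction on reduction length and size is standard [11, 13].

Two routine inductions are written out in the appendices.

## 2 The Functional Machine Calculus

We recall the calculus and its types from [9]. Fix a finite set $A$ of *locations* $a,b,\dots$

**Definition 1 (Syntax).** *Terms*, taken up to renaming of bound variables, are
$$M,N,P ::= x \mid a\langle x\rangle.M \mid [N]a.M \mid \star \mid M;N .$$
They are called *variable*, *pop* (binding $x$), *push* (with *argument* $N$), *skip*, and *sequence*.

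We write $|M|\ge 1$ for the size of $M$, $\{N/x\}M$ for capture-avoiding substitution, and $\sigma M$ for a finite simultaneous substitution. A *memory* $S$ assigns a finite stack of terms to each location, and $S\cdot N_a$ is $S$ with $N$ placed on top of stack $a$.

**Definition 2 (Evaluation).** The relation $S,M\Downarrow_n T$ is generated by
$$
\frac{}{S,\star\Downarrow_1 S}
\qquad
\frac{S,M\Downarrow_m U\qquad U,N\Downarrow_n T}{S,\;M;N\Downarrow_{m+n+1}T}
$$
$$
\frac{S\cdot N_a,\;M\Downarrow_n T}{S,\;[N]a.M\Downarrow_{n+1}T}
\qquad
\frac{S,\;\{N/x\}M\Downarrow_n T}{S\cdot N_a,\;a\langle x\rangle.M\Downarrow_{n+1}T}
$$
The pair $(S,M)$ *evaluates* if $S,M\Downarrow_n T$ for some $n$ and $T$.

Evaluation is deterministic. It is the relation in which [9] states its theorems on machine termination, with $n$ as the length of the run.

**Definition 3 (Reduction).** There are six rules, whose left-hand sides are called *redexes*.
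$$
\begin{array}{lrcll}
\text{Beta} & [N]a.a\langle x\rangle.M &\to& \{N/x\}M\\
\text{Next} & \star;M &\to& M\\
\text{Passage} & [N]b.a\langle x\rangle.M &\to& a\langle x\rangle.[N]b.M & (a\ne b,\ x\notin \mathrm{fv}(N))\\
\text{Prefix (pop)} & (a\langle x\rangle.N);M &\to& a\langle x\rangle.(N;M) & (x\notin \mathrm{fv}(M))\\
\text{Prefix (push)} & ([P]a.N);M &\to& [P]a.(N;M)\\
\text{Associate} & (P;N);M &\to& P;(N;M)
\end{array}
$$
The *spine* of a term is the part lying outside all arguments. *Reduction* $\to$ applies a rule anywhere, and *spine reduction* $\to_{\mathsf w}$ applies it on the spine.

We call Beta and Next *cancellations*, and the other four rules *permutations*. A *head* is a term $\star$, $x$, or $x;M$. We abbreviate $[N_1]a_1.\cdots.[N_r]a_r.M$, where $r\ge0$, to $\pi.M$.

**Proposition 4 (Shapes).** *Every term is a pop, or $\pi.R$ with $R$ a redex, or $\pi.H$ with $H$ a head.*

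*Proof.* Write the term as $\pi.M$ with $M$ not a push. If $M$ is a pop, then either $r=0$ or the last push forms a Beta or Passage redex with $M$. If $M$ is a sequence whose left operand is not a variable, it is a redex. Otherwise $M$ is a head. ∎

A *node* is an occurrence of a pop, push, skip, or semicolon. The next proof uses a variant of the two-part measure of [9].

**Proposition 5 (Permutations terminate).** *From a term with $s$ nodes, at most $\binom s2$ consecutive permutations are possible. The same holds for spine permutations, with $s$ the number of nodes on the spine.*

*Proof.* Count the pairs of nodes consisting of a semicolon and a node in its left operand, or of a push and a pop written anywhere to its right. There are at most $\binom s2$ such pairs.

Passage moves a pop leftwards past a push, and preserves the set of nodes in each left operand. The other three permutations only move parentheses, and shrink the left operand of one semicolon. So a permutation creates no pair, and it destroys the pair formed by the two nodes displayed in its rule. Permutations move no node on or off the spine, so for the second claim it suffices to count pairs of spine nodes. ∎

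**Definition 6 (Types).** A *computation type* $\tau$ has the form $\alpha\Rightarrow\beta$. A *memory type* $\alpha,\beta,\gamma$ assigns a finite stack of collections to each location. A *collection* $\iota,\kappa,\delta,\omega,\nu$ is a finite multiset $[\tau_1,\dots,\tau_r]$. These clauses are read inductively.

Multiset union is written $+$. As for memories, $\alpha\cdot\iota_a$ has $\iota$ on top of stack $a$; we use this order on both sides of $\Rightarrow$. A *context* $\Gamma$ maps variables to collections, almost all empty. Sum $+$ and inclusion $\le$ of contexts are pointwise, and writing $\Gamma,x:\iota$ presupposes $\Gamma(x)=[\,]$.

**Definition 7 (The type systems).** Judgements carry a *weight* $n$ and are derived by the following rules.
$$
\frac{}{x:[\tau]\vdash_0 x:\tau}
\qquad
\frac{}{\vdash_1\star:\alpha\Rightarrow\alpha}
\qquad
\frac{(\Gamma_i\vdash_{n_i}M:\tau_i)_{1\le i\le r}}{\sum_i\Gamma_i\vdash_{\sum_i n_i}M:[\tau_1,\dots,\tau_r]}\;(r\ge0)
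$$
$$
\frac{\Gamma\vdash_m M:\alpha\Rightarrow\beta\qquad\Delta\vdash_n N:\beta\Rightarrow\gamma}{\Gamma+\Delta\vdash_{m+n+1}M;N:\alpha\Rightarrow\gamma}
$$
$$
\frac{\Gamma,x:\iota\vdash_n M:\alpha\Rightarrow\beta}{\Gamma\vdash_{n+1}a\langle x\rangle.M:\alpha\cdot(\iota+\delta)_a\Rightarrow\beta}
\qquad
\frac{\Gamma\vdash_n N:\iota+\omega\qquad\Delta\vdash_m M:\alpha\cdot\iota_a\Rightarrow\beta}{\Gamma+\Delta\vdash_{n+m+1}[N]a.M:\alpha\Rightarrow\beta}
$$
In the *weak* system, $\delta$ and $\omega$ are always empty. In the *strong* system, $\delta$ is any collection and $\omega$ is any singleton. A term is *typeable* if it has a computation type in some context.

The weak system is that of [9]. The strong system of [9] has the same push rule, with the witness $\omega$ displayed as a third premise. However, it takes $\delta=[\,]$ and adds a weightless *weakening* rule, from $\Gamma\vdash_n M:\tau$ to $\Gamma+\Delta\vdash_n M:\tau$. The two presentations give each term the same types and weights (Appendix A).

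**Proposition 8 (Weakening).** *The strong system of [9] derives $\Gamma\vdash_n M:\tau$ if and only if that of Definition 7 derives $\Gamma'\vdash_n M:\tau$ for some $\Gamma'\le\Gamma$.*

From here on we use Definition 7. In both systems, the outermost constructor of $M$ determines the last rule of any derivation of $M:\tau$. Two further facts follow by inspecting the rules.

- **Relevance.** The context in a judgement for $M$ is empty at every variable not free in $M$.
- **Splitting.** To derive $N:\iota_1+\dots+\iota_r$ is to derive each $N:\iota_i$, with contexts and weights adding up. In particular, every term has $N:[\,]$, necessarily with empty context and weight $0$.

## 3 Machine Termination

We now match weak typing with evaluation. The only tool is the usual substitution lemma, which holds with exact weights in both systems. It says that a derivation for $\{N/x\}M$ is one for $M$ with derivations for $N$ grafted onto the axioms for $x$ (Appendix B).

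**Lemma 9 (Substitution).** *In either system, $\Theta\vdash_k\{N/x\}M:\tau$ if and only if there are derivations $\Gamma\vdash_n N:\iota$ and $\Delta,x:\iota\vdash_m M:\tau$, for some $\iota$, with $\Theta=\Gamma+\Delta$ and $k=n+m$.*

The rest of this section uses the weak system with empty contexts. Write $\vdash_n S:\alpha$ if $S$ and $\alpha$ have stacks of the same heights, and the entries of $S$ can be typed by the corresponding collections of $\alpha$ with total weight $n$. Write
$$\vdash_n(S,M):\beta\quad\text{if}\quad \vdash_p S:\alpha\ \text{ and }\ \vdash_q M:\alpha\Rightarrow\beta\ \text{ for some }\alpha\text{ and }p+q=n .$$
This is the judgement of [9] for a machine state with empty continuation.

**Theorem 10 (Weights count evaluation).**
$$\vdash_n(S,M):\beta\quad\iff\quad S,M\Downarrow_k T\ \text{ and }\ \vdash_{n-k}T:\beta\ \text{ for some }T\text{ and }k\le n .$$

*Proof.* By strong induction on $n$. If $M$ is a variable or $n=0$, both sides are false. Otherwise there are four cases.

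- **Skip.** Both sides say $\vdash_{n-1}S:\beta$.
- **Push,** $M=[N]a.P$. Each side is equivalent to the same side for $(S\cdot N_a,\,P)$ and $n-1$, by the respective rule for push. The induction hypothesis applies.
- **Pop,** $M=a\langle x\rangle.P$. If stack $a$ is empty, both sides are false. If $S=S'\cdot N_a$, each side is equivalent to the same side for $(S',\{N/x\}P)$ and $n-1$, using Lemma 9 on the left. The induction hypothesis applies.
- **Sequence,** $M=P;N$. The left side says that $\vdash_p(S,P):\gamma$ and $\vdash_q N:\gamma\Rightarrow\beta$ for some $\gamma$ and $p+q=n-1$. By the induction hypothesis for $(S,P)$, this is equivalent to
$$S,P\Downarrow_j U\quad\text{and}\quad\vdash_{n-1-j}(U,N):\beta\qquad\text{for some }U,j .$$
By the induction hypothesis for $(U,N)$, this is equivalent to
$$S,P\Downarrow_j U,\qquad U,N\Downarrow_l T,\qquad\vdash_{n-1-j-l}T:\beta\qquad\text{for some }U,T,j,l .$$
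That is the right side, with $k=j+l+1$. ∎

Every memory $T$ can be typed with weight $0$ by giving each entry the empty collection. Together with determinism, this yields the exact count.

**Corollary 11 (Exact length).** *A pair $(S,M)$ is typeable if and only if it evaluates. If $S,M\Downarrow_k T$, then $k$ is the least weight of a typing of $(S,M)$, and it is attained at the type that assigns $[\,]$ to each entry of $T$.*

## 4 Typed Reduction

This section shows, for both systems together, that typed terms terminate. We first determine the typings of a redex from those of its reduct.

**Lemma 12 (Redexes).** *Let $R\to R'$ be an instance of a reduction rule. In either system:*

1. *For a permutation, $\Gamma\vdash_n R:\tau$ if and only if $\Gamma\vdash_n R':\tau$.*
2. *For Next, $\Gamma\vdash_n R:\tau$ if and only if $\Gamma\vdash_{n-2}R':\tau$.*
3. *For Beta with argument $N$, the typings of $R$ are exactly the judgements $\Gamma+\Theta\vdash_{n+k+2}R:\tau$ such that $\Gamma\vdash_n R':\tau$ and $\Theta\vdash_k N:\nu$. Here $\nu$ is empty in the weak system, and ranges over non-empty collections in the strong system.*

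*Proof.* (1) Use the letters of Definition 3, and invert the typing rules for the two displayed nodes. On either side of the reduction this leaves the same subderivations:

| Rule | Subderivations | Type of both sides |
|---|---|---|
| Passage | $N:\kappa+\omega$, and $M:\alpha\cdot\kappa_b\Rightarrow\beta$ using $x:\iota$ | $\alpha\cdot(\iota+\delta)_a\Rightarrow\beta$ |
| Prefix (pop) | $N:\alpha\Rightarrow\beta$ using $x:\iota$, and $M:\beta\Rightarrow\gamma$ | $\alpha\cdot(\iota+\delta)_a\Rightarrow\gamma$ |
| Prefix (push) | $P:\iota+\omega$, $\ N:\alpha\cdot\iota_a\Rightarrow\beta$, $\ M:\beta\Rightarrow\gamma$ | $\alpha\Rightarrow\gamma$ |
| Associate | $P:\alpha\Rightarrow\alpha'$, $\ N:\alpha'\Rightarrow\beta$, $\ M:\beta\Rightarrow\gamma$ | $\alpha\Rightarrow\gamma$ |

The first row uses that additions to the distinct stacks $a$ and $b$ commute. In the first two rows, relevance ensures that the subterm moving under the binder contributes nothing to the collection of $x$. So on both sides the context is the sum of the listed derivations' contexts, less the bound variable, and the weight is their total weight plus $2$.

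(2) A derivation of $\star;M:\alpha\Rightarrow\beta$ consists of one of $M:\alpha\Rightarrow\beta$, a skip rule, and a sequence rule.

(3) A derivation of $[N]a.a\langle x\rangle.M:\tau$ consists of a push rule, a pop rule, a derivation of $M:\tau$ using $x:\iota$, and a derivation of $N:\iota+\delta+\omega$. Split the last into $N:\iota$ and $N:\nu$, where $\nu=\delta+\omega$. The possible values of $\nu$ are exactly those stated. By Lemma 9, the derivations of $N:\iota$ and $M:\tau$ together amount to one of $\{N/x\}M:\tau$. Each of these steps is reversible. ∎

**Lemma 13 (Subject reduction).** *Let $M\to M'$, and let $c=2$ if the step is a cancellation and $c=0$ otherwise.*

1. *In the weak system, if the step is on the spine, then $\Gamma\vdash_n M:\tau$ if and only if $\Gamma\vdash_{n-c}M':\tau$.*
2. *In the strong system, $\Gamma\vdash_n M:\tau$ implies $\Gamma'\vdash_{n'}M':\tau$ for some $\Gamma'\le\Gamma$ and $n'\le n-c$.*

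*Proof.* By induction on the depth of the redex. At the root, use Lemma 12.

Otherwise the step lies in an immediate subterm $P$. If $P$ is not an argument, it has exactly one subderivation. If it is an argument, we are in case 2, and it has one subderivation for each member of $\iota+\omega$, hence at least one. Apply the induction hypothesis to each of these and reassemble the derivation. In case 1 no context or type changes, so this works in both directions. In case 2 contexts may shrink. This matters only to the pop rule, where we preserve the type by adding to $\delta$ whatever was lost from $\iota$. ∎

**Theorem 14 (Weights bound reduction).** *If $\Gamma\vdash_n M:\tau$ in the weak system, then every spine reduction from $M$ has at most $n/2$ cancellations and at most $n^3$ steps. In the strong system the same bounds hold for every reduction from $M$.*

*Proof.* Lemma 13 bounds the number of cancellations, and types every term of the reduction with weight at most $n$. Each spine node contributes to the weight of a weak derivation, and each node to that of a strong one. By Proposition 5, each stretch of permutations therefore has length at most $\binom n2$. The total is at most $\lfloor n/2\rfloor+(\lfloor n/2\rfloor+1)\binom n2\le n^3$. ∎

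## 5 Spine Normalization

To close the weak characterization, we must find a memory and a substitution on which a given spine normal form evaluates. The difficulty is that its arguments are arbitrary. In $[\Omega]a.(x;a\langle y\rangle.y)$ with $\Omega$ divergent, replacing $x$ by $\star$ would cause $\Omega$ to be executed.

In [9], the term substituted for $x$ covers $\Omega$ with new entries. These must be able to do the same when they are executed, which leads to a hierarchy. We let $x$ remove $\Omega$ instead.

The *eraser* $E_d$ is the closed term consisting of $d$ pops at each location, followed by $\star$. It evaluates on any memory whose stacks have height at least $d$, and deletes the top $d$ entries of each.

**Lemma 15 (Erasers run normal forms).** *Let $W$ be spine-normal and $d\ge|W|$. Let $\sigma$ send every free variable of $W$ to $E_d$. Let $S$ contain only copies of $E_d$, at least $d|W|$ on each stack. Then $(S,\sigma W)$ evaluates.*

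*Proof.* By induction on $|W|$, with $d$ fixed. Since a term $\pi.R$ has a redex on its spine, Proposition 4 leaves two cases.

If $W=a\langle x\rangle.W'$, the pop substitutes $E_d$ for $x$ and leaves at least $d|W|-1\ge d|W'|$ erasers on each stack. The induction hypothesis for $W'$ applies.

If $W=\pi.H$, the pushes add at most $d$ entries. If $H=\star$, evaluation ends there. Otherwise $H$ is $x$ or $x;W'$, and $\sigma x=E_d$ runs next. It deletes all the new entries, and at most $d$ old ones from each stack. If $H=x$, evaluation ends. If $H=x;W'$, the memory again contains only erasers, at least $d|W|-d\ge d|W'|$ on each stack, and the induction hypothesis for $W'$ applies. ∎

We state the theorem with both readings of "spine-normalizing".

**Theorem 16 (Weak characterization).** *The following conditions on a term $M$ are equivalent.*

1. *$M$ is typeable in the weak system.*
2. *Every spine reduction from $M$ is finite.*
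3. *$M$ spine-reduces to a spine normal form.*
4. *$(S,\sigma M)$ evaluates for some memory $S$ and substitution $\sigma$.*

*Proof.* (1 ⇒ 2) is Theorem 14, and (2 ⇒ 3) is immediate.

(3 ⇒ 4) Let $M\to_{\mathsf w}^*W$ with $W$ spine-normal. Lemma 15 gives $S$ and $\sigma$ such that $(S,\sigma W)$ evaluates, so this pair is typeable by Corollary 11. Substitution preserves rule instances and spine positions, so $\sigma M\to_{\mathsf w}^*\sigma W$. By Lemma 13(1), $\sigma M$ and $\sigma W$ have the same types in the empty context. Hence $(S,\sigma M)$ is typeable, and it evaluates by Corollary 11.

(4 ⇒ 1) By Corollary 11, $\sigma M$ is typeable. Using fresh intermediate variables, write $\sigma$ as a succession of single substitutions. Undoing them one at a time by Lemma 9 types $M$. ∎

## 6 Strong Normalization and Perpetual Evaluation

It remains to show that strongly normalizing terms are strongly typeable. The ten rules of perpetual evaluation in [9] fall into three schemes, one for each shape in Proposition 4.

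**Definition 17 (Perpetual evaluation).** The relation $M\blacktriangleright Z$ is generated as follows.

- **Pop.** If $M\blacktriangleright Z$, then $a\langle x\rangle.M\blacktriangleright a\langle x\rangle.Z$.
- **Redex.** If $R\to R'$ is an instance of a reduction rule and $\pi.R'\blacktriangleright Z$, then $\pi.R\blacktriangleright Z$. For Beta with argument $N$, there is a further premise $N\blacktriangleright Z'$.
- **Head.** Suppose $N_i\blacktriangleright Z_i$ for each argument $N_i$ of $\pi$, and let $\pi'$ be $\pi$ with each $N_i$ replaced by $Z_i$. Then $\pi.\star\blacktriangleright\pi'.\star$ and $\pi.x\blacktriangleright\pi'.x$. If also $M\blacktriangleright Z$, then $\pi.(x;M)\blacktriangleright\pi'.(x;Z)$.

No scheme creates a redex on the right, so every result $Z$ is a normal form.

**Theorem 18 (Strong characterization).** *The following conditions on a term $M$ are equivalent.*

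1. *$M$ is typeable in the strong system.*
2. *$M$ is strongly normalizing.*
3. *$M\blacktriangleright Z$ for some $Z$.*

*Proof.* (1 ⇒ 2) is Theorem 14, which also bounds the length of reductions.

(2 ⇒ 3) Reduction is finitely branching, so $M$ has a longest reduction. Use induction on its length, and then on $|M|$. By Proposition 4, $M$ matches the conclusion of a scheme. Each premise concerns a one-step reduct of $M$, whose longest reduction is shorter, or a proper subterm, whose longest reduction is no longer. The induction hypothesis supplies all the premises.

(3 ⇒ 1) By induction on the derivation of $M\blacktriangleright Z$. The push and sequence rules accept premises in arbitrary contexts, so we track types only.

- **Pop.** The pop rule applies to any typing of the body.
- **Redex.** By induction, $\pi.R'$ has a derivation. It applies $r$ push rules to a derivation of some $R':\tau$. Lemma 12 gives $R:\tau$; for Beta, take $\nu=[\tau']$, where $N:\tau'$ comes from the induction hypothesis for the further premise. Reapplying the $r$ push rules types $\pi.R$.
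- **Head.** Let $\alpha$ consist of one empty collection on stack $a_i$ for each push $[N_i]a_i$ in $\pi$. The head has a type with input $\alpha$. Indeed, $\star$ and $x$ have $\alpha\Rightarrow\alpha$. For $x;P$, the induction hypothesis gives some $P:\gamma\Rightarrow\beta$, and we type $x$ by $\alpha\Rightarrow\gamma$. The induction hypothesis also gives $N_i:\tau_i$ for each $i$. Now apply the push rule for $i=r,\dots,1$, with $\iota=[\,]$ and $\omega=[\tau_i]$. ∎

By Proposition 8, this theorem and the bounds of Theorem 14 hold unchanged for the strong system as presented in [9].

## 7 Conclusion

Both characterizations rest on one substitution lemma. Applied to the evaluation rules, it shows that weights count evaluation steps exactly. Applied to the reduction rules, it shows that weights bound reduction, on the spine for weak types and everywhere for strong types.

Beyond this, the weak theorem needs inputs on which to run an open term, and the eraser provides them. In a spine normal form, no pop can reach a pushed argument until a variable has been executed. It therefore suffices for every variable to discard what has been pushed.

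## A Proof for Section 2: The Functional Machine Calculus

*Proof of Proposition 8.* From right to left, replace each pop rule by a weakening with $x:\delta$, followed by a pop rule with empty $\delta$. A final weakening takes $\Gamma'$ to $\Gamma$.

From left to right, use induction on the derivation, including judgements with collections. Omit each weakening. Reapply each other rule to the premises given by induction, which have the same types and weights and possibly smaller contexts. Only the pop rule is affected. If the collection of its bound variable has shrunk from $\iota$ to $\iota'$, choose $\delta$ with $\iota'+\delta=\iota$. ∎

## B Proof for Section 3: Machine Termination

*Proof of Lemma 9.* We use induction on $M$. For each $M$ we prove the statement first for computation types, and then with a collection in place of $\tau$.

Suppose $M$ is a variable with a computation type. If $M=x$, the axiom forces $\iota=[\tau]$, $\Delta$ empty, and $m=0$, so both sides say $\Theta\vdash_k N:\tau$. If $M=y\ne x$, it forces $\iota=[\,]$, hence $\Gamma$ empty and $n=0$, so both sides say $\Theta\vdash_k y:\tau$.

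In every other case, derivations for $M$ and for $\{N/x\}M$ end in the same rule. Its premises, possibly none, concern terms $M_i$ and $\{N/x\}M_i$ respectively. By induction, a premise for $\{N/x\}M_i$ is derivable exactly when it decomposes into a judgement of the same type for $M_i$, using some $x:\iota_i$, and a judgement $N:\iota_i$, with contexts and weights adding up. By splitting, the judgements $N:\iota_i$ together amount to one judgement $N:\iota$, where $\iota=\sum_i\iota_i$.

The rule sums the contexts of its premises, and adds the same constant to their total weight on both sides. If it is a pop, it also removes a bound variable $y$, which we choose distinct from $x$ and not free in $N$. By relevance, $y$ then has the same collection on both sides. Applying the rule gives the equivalence. ∎
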